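\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{Question}[lem]{Question}
\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\Box$\par\medskip}

\newcommand\GL{{\mathrm{GL}}}
\newcommand\PSL{{\mathrm{PSL}}}
\newcommand\PGL{{\mathrm{PGL}}}
\newcommand\End{{\mathrm{End}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Lie{{\mathrm{Lie}}}
\newcommand\eps\varepsilon
\newcommand\ph\varphi
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\gerP{{\mathfrak P}}
\newcommand\gerA{{\mathfrak A}}
\newcommand\gerS{{\mathfrak S}}
\newcommand\rb{\overline{\rho}}

\title{On exceptional and Borel images for modular abelian varieties}
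\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghate and Parent asked whether the primes of small Galois image of a non-CM modular abelian variety are bounded in terms of its dimension $d$. We obtain partial answers. For exceptional images we prove the bound $O(d\log\log d)$ at places unramified in the Hecke field. At ramified places we show by examples that the known argument fails and that no argument local at $p$ can replace it; there we prove a global bound, polylogarithmic in the product of the bad primes of potentially good reduction. For Borel images and real multiplication we reduce the question to the uniform boundedness of torsion, except at places of even degree above primes $p\equiv 3 \bmod 4$. At the same places this gives an analogue of Mazur's isogeny theorem, in every dimension and uniform in the conductor, for varieties with potentially good reduction at one given prime.
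\medskip

AMS 2020 Mathematics Subject Classification 11F80 (primary), 11G10, 11F11 (secondary).
\end{abstract}

\section{Introduction}

Throughout, $A$ denotes a simple abelian variety over $\Q$ of $\GL_2$-type and without complex multiplication. Thus $E=\End_\Q(A)\otimes\Q$ is a field of degree $\dim A$. By \cite{Ri04} and \cite{KW09}, $A$ is attached to a newform $f=\sum a_nq^n$ of weight $2$, level $N$ and Nebentypus $\eps$. Changing $A$ by an isogeny, we assume $\End_\Q(A)=\OO_E$. A place $\gerP$ of $E$ above a prime $p$ then gives a representation
$$
\rb=\rb_{A,\gerP}\colon G_\Q\to\GL(A[\gerP])=\GL_2(\F_\gerP).
$$
We call its image \emph{small} if the projective image contains no conjugate of $\PSL_2(\F_p)$. For a given $A$ this happens at finitely many places, by theorems of Serre \cite{Se72}, Momose and Ribet \cite{Ri85}. Ghate and Parent extended Serre's uniformity problem as follows.

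\begin{Question}[\cite{GP}]\label{Q}
Is there a function $B(d)$ such that $p\le B(d)$ whenever $\dim A\le d$ and $\rb_{A,\gerP}$ has small image?
\end{Question}

By Dickson's theorem a small image is \emph{exceptional} (projectively contained in $\gerA_4$, $\gerS_4$ or $\gerA_5$), \emph{Borel} (reducible), or projectively \emph{dihedral}. In the exceptional case, Theorem 1.4(a) of \cite{GP} asserts that $p\le5\cdot3^{4d}$ for large $d$. In the other cases that paper gives lower bounds, the best of order $\sqrt d$.

For $d=1$ the Borel case is Mazur's theorem \cite{Ma78} and the split Cartan case is due to Bilu and Parent \cite{BP}. In higher dimension, Billerey and Dieulefait \cite{BD} and Peaucelle \cite{Pe} bound $p$ in terms of the level, and Larson and Vaintrob \cite{LV} describe the characters that can occur in the torsion of an abelian variety. Turcas \cite{Tu} has recently deduced uniformity for elliptic curves from the Bombieri--Lang conjecture. He also reports that Alp\"oge has announced proofs of that conjecture and of Vojta's. The announcement does not include the proofs, and we do not use it.

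We do not settle Question \ref{Q}, nor any of its three cases in full. In fact we find that less is known than was thought: the proof of the exceptional case in \cite{GP} is valid only when $\gerP$ is unramified over $p$. Our positive results are as follows. Put
$$
e(d)=\max\{n:\ph(n)\le 2d\}=(2e^{\gamma}+o(1))\,d\log\log d .
$$
Let $M$ be the product of the primes at which $A$ has bad but potentially good reduction; so $M=1$ for semistable $A$. An explicit function $\delta(d)=d^{1+o(1)}$ is defined in \S\ref{local}. We write $C(d)$ for an effective constant depending only on $d$, not always the same.

\begin{theo}\label{mt}
Let $\dim A\le d$.
\begin{enumerate}
\item[(a)] {\bf (Exceptional subgroups, unramified places).} If $\rb$ has exceptional image and $\gerP$ is unramified over $p$, then $p\le 5e(d)+1$.

\item[(b)] {\bf (Exceptional subgroups, ramified places).} If $\rb$ has exceptional image, then
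$$p\le C(d)(\log 3M)^{8d}.$$
For every $p$ in a set of primes of positive density there is a pair $(A,\gerP)$ with projective image $\gerS_4$, such that $p$ exactly divides $N$, the $p$-part of $\eps$ is quadratic, $\gerP$ is ramified, and $\dim A=O(p)$.

\item[(c)] {\bf (Borel subgroups).} Suppose $\rb$ is reducible, and consider the property
\begin{enumerate}
\item[(T)] an abelian variety of dimension at most $\delta(d)$, attached to a twist of $f$, has a rational point of order $p$; and $p\le(3\ell)^{\delta(d)}$ for every prime $\ell$ at which $A$ has potentially good reduction.
\end{enumerate}
If (T) fails, then $p\le C(d)(\log 3M)^{8d}$. If (T) fails, $E$ is totally real, and either $p\equiv1\bmod 4$ or $[\F_\gerP:\F_p]$ is odd, then
$$p\le C(d).$$

\item[(d)] {\bf (Dihedral subgroups).} If $\rb$ is irreducible and projectively dihedral, then $p\le C(d)(\log 3N)^{4d}$.
\end{enumerate}
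\end{theo}

\begin{coro}\label{cor}
Let $\dim A\le d$.
\begin{enumerate}
\item[(i)] Suppose that $E$ is totally real and that $A$ has potentially good reduction at a prime $\ell$. Then $\rb_{A,\gerP}$ is irreducible for $p>C(d)\ell^{\delta(d)}$, provided that $p\equiv1\bmod4$ or $\gerP$ has odd residue degree. If $E/\Q$ is Galois of odd degree, this covers every $\gerP$.
\item[(ii)] For any $A$, a small image implies $p\le C(d)(\log 3N)^{\max(8d,\delta(d))}$.
\end{enumerate}
\end{coro}

Part (i) is immediate from (c). For (ii) one adds that some prime $\ell=O(\log 3N)$ does not divide $N$. If the simple factors of $A_{\overline\Q}$ have quaternionic multiplication, then $A$ has potentially good reduction everywhere, and the bound in (i) depends on $d$ alone.

Most of the methods are classical. Part (a) is the tangent space argument of \cite{GP}, with a better estimate for the order of inertia. Part (c) follows the study of isogeny characters by Mazur \cite{Ma78}, Momose \cite{Mo95}, Larson--Vaintrob \cite{LV} and Rasmussen--Tamagawa \cite{RT}. Part (d), included for completeness, is Serre's argument \cite{Se81} combined with a lemma of Faltings. Where these authors assume the generalized Riemann hypothesis, we use the following recent theorem.

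\begin{theo}[\cite{OAI}, \cite{Liu}]\label{QRH}
The $L$-function of a Hecke character of finite order of a number field has no zero with real part greater than $7/8$.
\end{theo}

For Dirichlet $L$-functions this is \cite{OAI}. The general case is the main theorem of \cite{Liu}, which follows work of Cureton and Thorner giving $31/32$. Both references are preprints. Part (a) and the examples in (b) do not depend on them, and Corollary \ref{cor}(i) needs only Dirichlet $L$-functions.

\section{Exceptional case: ramification in the Hecke field}

\subsection{Local facts}\label{local}

Let $w$ be the least common multiple of the orders of the roots of unity that lie in quadratic extensions of $E$. It is even. The group $\Gal(E(\zeta_w)/E)$ is killed by $2$ and has index at most $d$ in $(\Z/w\Z)^*$. If $w$ has $\nu$ prime factors, it follows that $\ph(w)$ and $[E(\zeta_w):\Q]$ are at most $2^{\nu+1}d$. As $2^\nu=w^{o(1)}$, both $w$ and $[E(\zeta_w):\Q]$ are at most $d^{1+o(1)}$. We define $\delta=\delta(d)$ as the maximum of $[E(\zeta_w):\Q]$ over the fields $E$ of degree at most $d$.

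For a finite place $\lambda$ of $E$, let $\rho_\lambda$ be the $\lambda$-adic representation of $A$. Its determinant is $\eps\chi_\lambda$, where $\chi_\lambda$ is the cyclotomic character, and it is odd \cite[\S3]{Ri04}. We write $\omega$ for the cyclotomic character modulo $p$. If $E$ is totally real then $\eps=1$, since $\overline{a_\ell}=\eps(\ell)^{-1}a_\ell$ for $\ell\nmid N$ and $f$ is not CM.

By \cite{ST} and \cite{SGA7}, each prime $\ell$ is of one of two kinds.
\begin{enumerate}
\item[(G)] $A$ has potentially good reduction at $\ell$. Then for $\lambda\nmid\ell$ the group $\rho_\lambda(I_\ell)$ is finite. Elements of $I_\ell$ and Frobenius elements at $\ell$ have characteristic polynomials in $\OO_E[X]$, independent of $\lambda$. For a Frobenius element, every complex conjugate of each root has absolute value $\sqrt\ell$.
\item[(M)] $A$ has potentially totally multiplicative reduction at $\ell$. Then there is a character $\eta\colon G_{\Q_\ell}\to E^*$ of finite order such that $\rho_\lambda|_{G_{\Q_\ell}}$ has semisimplification $\eta\oplus\eta\chi_\lambda$ for every $\lambda$, including $\lambda\mid\ell$.
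\end{enumerate}
In both cases the eigenvalues of $\rho_\lambda(\sigma)$, for $\sigma\in I_\ell$ and $\lambda\nmid\ell$, are $w$-th roots of unity.

Now take $\ell=p$ and $\lambda\nmid p$. Let $e$ be the order of $\rho_\lambda(I_p)$ in case (G), and of $\eta(I_p)$ in case (M). An element of this group has order $n$ with $\ph(n)\le2d$. If $p>2d+1$, the group therefore has order prime to $p$, so it is cyclic and
\begin{equation}\label{e}
e\le e(d),\qquad e\mid w .
\end{equation}

Suppose $e<p-1$. Let $K$ be the extension of degree $e$ of the completion of $\Q_p^{\rm nr}$. Then $A_K$ is semistable and $\eps$ is trivial on $G_K$. If $\theta$ is a fundamental character of level $2$ of $K$, then $\omega|_{G_K}=\theta^{e(p+1)}$.

\begin{lem}\label{digits}
If $e<p-1$, the semisimplification of $\rb|_{G_K}$ over $\overline\F_p$ is
$$
\theta^{a+bp}\oplus\theta^{(e-a)+(e-b)p}
$$
for some integers $0\le a,b\le e$. In case (M) one has $a=b\in\{0,e\}$.
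\end{lem}

\begin{proof}
Case (M) is clear. In case (G), the two characters of $I_p$ occurring in $\rb$ are permuted by the $p$-th power map, so they have level $1$ or $2$. By Raynaud's theorem \cite[Cor.~3.4.4]{Ra74}, their restrictions to $G_K$ are $\theta^{a+bp}$ and $\theta^{a'+b'p}$ with all four exponents in $[0,e]$. Taking determinants, $(a+a'-e)+(b+b'-e)p$ is divisible by $p^2-1$. Its absolute value is at most $e(p+1)<p^2-1$, so it vanishes. As $|a+a'-e|<p$, we get $a+a'=b+b'=e$.
\end{proof}

\subsection{Unramified places}

Since $e(d)\ge2d+1$, part (a) of Theorem \ref{mt} follows from (\ref{e}) and the next statement.

\begin{propo}\label{unram}
If $\rb$ has exceptional image and $p>5e+1$, then $\gerP$ is ramified over $p$.
\end{propo}

\begin{proof}
The ratio of the two characters in Lemma \ref{digits} has order $n\le5$. So $p^2-1$ divides $n((2a-e)+(2b-e)p)$, an integer of absolute value at most $5e(p+1)<p^2-1$. Hence $a=b=e/2$. In particular we are in case (G), and $A_K$ extends to an abelian scheme $\mathcal A$ over $\OO_K$. As $p>5$, the image of $\rb$ has order prime to $p$. Thus $G_K$ acts on $A[\gerP]$ by the scalar $\theta^{(p+1)e/2}$, a nontrivial character with values in $\F_p^*$. With $r=[\F_\gerP:\F_p]$, we can write $A[\gerP]$ as a direct sum of $2r$ subgroups of order $p$ that are stable under $G_K$.

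Suppose $\gerP$ is unramified. Let $\mathcal G$ be the direct factor of $\mathcal A[p^\infty]$ corresponding to $\gerP$. Then $\mathcal G[p]$ has generic fibre $A[\gerP]$. Let $\mathcal V_1,\dots,\mathcal V_{2r}$ be the closures of our subgroups in $\mathcal G[p]$. Since $e<p-1$, the map $\bigoplus\mathcal V_i\to\mathcal G[p]$ is an isomorphism \cite[Thm.~3.3.3, Cor.~3.3.6]{Ra74}. No $\mathcal V_i$ is \'etale, because $G_K$ acts nontrivially on its generic fibre. So the special fibre of $\mathcal G[p]$ has a tangent space of dimension at least $2r$, that is, $\dim\mathcal G\ge2r$.

On the other hand $\Lie(A)$ is a vector space of dimension one over $E$. So $\Lie(A_K)$ is free of rank one over $E\otimes_\Q K$, and $\dim\mathcal G=[E_\gerP:\Q_p]=r$. This is a contradiction.
\end{proof}

\subsection{Ramified places: examples}

We prove the second assertion of Theorem \ref{mt}(b).

Let $k=\Q(u)$ with $u^3=u+1$. This cubic field has discriminant $-23$ and class number one, and $u$ is a unit of norm $1$. Let $H=k(\sqrt{-23})$ be its Galois closure. The unit $u$ is not a square in $k$, since it reduces to $2$ modulo a prime of norm $5$. Nor is $-23u$, which is negative at the real place. So $u$ is not a square in $H$. By Chebotarev's theorem, a set of primes $p>23$ of positive density split completely in $H$ and have a prime factor $\pi$ in $\OO_k$ modulo which $u$ is not a square. Fix such a $p$, and choose the sign of $\pi$ so that its norm is $p$.

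Choose $\alpha\in\{p/\pi,\,up/\pi\}$ so that $\alpha$ is not a square modulo $\pi$. Its conjugates satisfy $\alpha_1\alpha_2\alpha_3=p^2$. Under a suitable embedding $H\to\Q_p$, the element $\alpha_1$ is a nonsquare unit and $\alpha_2,\alpha_3$ have valuation one. The field
$$
L=H(\sqrt{\alpha_1},\sqrt{\alpha_2},\sqrt{\alpha_3})
$$
therefore has degree $4$ over $H$. It is the splitting field of a quartic with cubic resolvent field $k$, so $\Gal(L/\Q)\simeq\gerS_4$. It is unramified outside $2\cdot23\cdot p$ and is not totally real. Its completion above $p$ is the unique biquadratic extension of $\Q_p$.

Embed $\gerS_4$ in $\PGL_2(\C)$. By Tate's theorem \cite[\S6]{Se77}, given lifts to $\GL_2(\C)$ of the local projective representations, almost all unramified, there is a global lift that agrees with them on the inertia groups. We choose the local lifts as follows.
\begin{itemize}
\item Away from $2\cdot23\cdot p$ we take unramified lifts.
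\item At $2$ and $23$ there are finitely many homomorphisms from the local Galois group to $\gerS_4$. We fix a lift of each, independently of $p$.
\item At $p$ we induce from $\Q_{p^2}$ a character of finite order whose restriction to inertia lifts $\omega_2^{(p+1)/2}$, where $\omega_2$ is a fundamental character of level $2$ of $\Q_p$. The ratio of this character to its conjugate has order $2$, so the projective image is a Klein group. All injections of $(\Z/2\Z)^2$ into $\PGL_2(\C)$ are conjugate, so this is a lift of the given projective representation.
\end{itemize}
Reduce the global lift modulo $p$. We get an odd irreducible representation $\rb$ with projective image $\gerS_4$. Its conductor away from $p$ divides a fixed integer $R$ composed of $2$ and $23$, and
\begin{equation}\label{klein}
\rb|_{I_p}\simeq\omega_2^{(p+1)/2}\oplus\omega_2^{p(p+1)/2}.
\end{equation}
Its Serre weight is $(p+3)/2\le p+1$. By \cite{KW09} it arises in that weight and in level $R$. By \cite[Thm.~2.2]{Ri94} it then arises from a newform $f$ of weight $2$ and level dividing $Rp$, at some place $\gerP$. The form $f$ is not CM, as the projective image is $\gerS_4$.

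By (\ref{klein}) we have $\det\rb|_{I_p}=\omega^{(p+1)/2}$. The $p$-part of $\eps$ has order prime to $p$ and reduces to $\omega^{(p-1)/2}$, so it is the Legendre symbol. Hence $p$ exactly divides $N$, and $e=2$. Proposition \ref{unram} shows that $\gerP$ is ramified. Finally, the conjugates of $f$ lie in at most $\ph(R)$ spaces $S_2(\Gamma_0(Rp),\eps')$, each of dimension $O(p)$. So $\dim A=O(p)$. \hfill$\Box$

\begin{rema}\rm
These examples contradict two steps of \cite{GP}; we refer to the arXiv text. In case $(iv)$ of \S2.1 it is claimed that the action of $G_K$ cannot be diagonal when $p>e+1$. In (\ref{klein}) we have $e=2$ and the action is scalar. The argument there takes the cotangent space of $A[\gerP]$ to have dimension $r$. This requires the Lie algebra of the special fibre of $\mathcal G$ to be free over $\OO_{E,\gerP}\otimes\overline\F_p$, which can fail at a ramified place. In \S2.2 the quadratic Nebentypus is excluded by means of a weight one form whose level is exactly divisible by $p$. In the situation (\ref{klein}) that form is supercuspidal at $p$, and its level is divisible by $p^2$.
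\end{rema}

\begin{rema}\rm
No argument using only $A_{\Q_p}$ with its action of $\OO_E$ can bound $p$, even for $d=2$. Let $p>3$ and $E=\Q(\sqrt{-p})$. The principal prime $\gerP=(\sqrt{-p})$ splits in the Hilbert class field, so there is an elliptic curve $\mathcal C$ over $E_\gerP$ with an action of $\OO_E$. Its Weil restriction $B$ to $\Q_p$ is an abelian surface with an action of $\OO_E$, and $\Lie(B)$ is free of rank one over $E\otimes\Q_p$. The module $B[\gerP]$ is induced from the character $\psi$ of $\mathcal C[\gerP]$. The Weil pairing gives $\psi^2=\omega$, and the same holds for the conjugate of $\psi$. So the projective image has order dividing $4$.

We have no reason to think that the conclusion of \cite[Thm.~1.4(a)]{GP}, that $p$ is bounded in terms of $d$, is false. At ramified places we know no proof of it.
\end{rema}

\subsection{Ramified places: a global bound}

The next lemma is the usual effective Chebotarev theorem, with Theorem \ref{QRH} in place of the Riemann hypothesis. Sharper versions are in \cite{FSW}.

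\begin{lem}\label{cheb}
For each $n$ there is an effective $c(n)$ with the following property. Let $L/\Q$ be Galois of degree at most $n$, unramified at the primes not dividing an integer $Q\ge3$. Let $g\in\Gal(L/\Q)$ and $x\ge c(n)(\log Q)^8$. Then some prime $\ell\nmid Q$ with $x/2<\ell<x$ has Frobenius conjugate to $g$.
\end{lem}

\begin{proof}
Implied constants depend only on $n$. The logarithm of the absolute discriminant of $L$ is $O(\log Q)$, by \cite[Prop.~6]{Se81}. Let $k$ be the fixed field of $g$, and view the characters $\chi$ of $\langle g\rangle$ as primitive Hecke characters of $k$. Fix a smooth function $W\ge0$ supported in $(1/2,1)$, with integral $1$ and Mellin transform $\widehat W$. The explicit formula gives
$$
\sum_{\mathfrak a}\Lambda(\mathfrak a)\chi(\mathfrak a)W(\mathrm N\mathfrak a/x)
=1_{\chi=1}\,x-\sum_{z}\widehat W(z)x^{z}+O(\log Q),
$$
where $z$ runs over the nontrivial zeros of $L(s,\chi)$. There are $O(\log Q+\log(|t|+2))$ zeros with $|\mathrm{Im}\,z-t|\le1$; see \cite[Ch.~5]{IK}. By Theorem \ref{QRH} the sum over $z$ is $O(x^{7/8}\log Q)$.

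Multiply by $\overline{\chi(g)}$ and average over $\chi$. The right side is at least $x/n-O(x^{7/8}\log Q)$. On the left, the ideals whose norm is not prime, or is not prime to $Q$, contribute $O(\sqrt x+\log Q)$. For $c(n)$ large there remains a prime of $k$, of prime norm $\ell\nmid Q$, whose Frobenius is $g$.
\end{proof}

Taking $n=60$ in the following proposition completes the proof of Theorem \ref{mt}(b).

\begin{propo}\label{bounded}
If the projective image of the semisimplification of $\rb$ has order at most $n$, then $p\le C(d,n)(\log 3M)^{8d}$, with $C(d,n)$ effective.
\end{propo}

\begin{proof}
We may assume $p>\max(n,2)$. Let $L$ be the field cut out by this projective representation. At a prime $\ell\ne p$ of type (M), inertia acts through scalars times unipotent matrices. Its projective image is thus a $p$-group, hence trivial. So $L$ is unramified outside $pM$.

Put $s=\lfloor\log_2\delta\rfloor+1$. Lemma \ref{cheb}, applied in $s$ consecutive dyadic intervals, gives $s$ primes $\ell\le2^sc(n)(\log pM)^8$ that do not divide $pM$ and split completely in $L$. A field of degree at most $\delta$ cannot contain the square roots of $s$ distinct primes. So we can choose $\ell$ among them with $\sqrt\ell\notin E(\zeta_w)$.

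A Frobenius element at $\ell$ has equal eigenvalues in $\rb$. If $\ell$ is of type (M), this means $\ell\equiv1\bmod p$, so $p<\ell$. Otherwise $A$ has good reduction at $\ell$, and
$$
a_\ell^2-4\eps(\ell)\ell\equiv0\bmod\gerP .
$$
The left side is not zero, since $E(\zeta_w)$ contains $a_\ell$ and $\sqrt{\eps(\ell)}$ but not $\sqrt\ell$. Its conjugates have absolute value at most $8\ell$. In both cases $p\le(8\ell)^d\le C(d,n)(\log pM)^{8d}$. If $p\le M$ this is the desired bound. If $p>M$ it bounds $p$ in terms of $d$ and $n$.
\end{proof}

\section{Borel subgroups and torsion points}

We prove part (c) of Theorem \ref{mt}. Let $\psi_1\oplus\psi_2$ be the semisimplification of $\rb$. Complex conjugation has eigenvalues $1$ and $-1$, so for odd $p$ any stable line is defined over $\F_\gerP$, and the $\psi_i$ take values in $\F_\gerP^*$. We may assume that
\begin{equation}\label{large}
p>\max\bigl(e(d)+1,\ 2^{2d(w+1)}\bigr),
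\end{equation}
as the right side is bounded in terms of $d$. Fix a place of $\overline\Q$ above $\gerP$; congruences are taken modulo this place. Reduction is injective on $w$-th roots of unity.

\begin{lem}\label{types}
One has $\psi_1^w=\omega^c$ and $\psi_2^w=\omega^{w-c}$, with $c\in\{0,w/2,w\}$. If $c=w/2$ and $\eps=1$, then $p\equiv3\bmod4$.
\end{lem}

\begin{proof}
By class field theory, $\psi_1|_{I_p}=\omega^t$ for some integer $t$. Lemma \ref{digits} gives $te(p+1)\equiv a+bp\bmod(p^2-1)$ with $0\le a,b\le e$. Reducing modulo $p+1$ shows that $a=b$, and then
\begin{equation}\label{te}
te\equiv a\bmod(p-1).
\end{equation}
Put $c=aw/e$, an integer in $[0,w]$ by (\ref{e}). The character $\psi_1^w\omega^{-c}$ is unramified at $p$ by (\ref{te}), and at all other primes by \S\ref{local}. So it is trivial. As $\psi_1\psi_2=\eps\omega$ and $\eps^w=1$, we also have $\psi_2^w=\omega^{w-c}$.

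Evaluate at a Frobenius element at $2$. If $2$ is of type (M), then $2^c$ is congruent to $1$ or to $2^w$ modulo $p$, and (\ref{large}) forces $c\in\{0,w\}$. If $2$ is of type (G), then $\beta^w\equiv2^c$ for a root $\beta$ of the characteristic polynomial. The algebraic integer $\beta^w-2^c$ has degree at most $2d$, and its conjugates have absolute value at most $2^{w+1}$. By (\ref{large}) it is zero. Since $|\beta|=\sqrt2$, we get $c=w/2$.

Suppose now that $c=w/2$ and $\eps=1$. Then $a=e/2$, so $p$ is of type (G). By (\ref{te}), $p-1$ divides $(2t-1)e/2$, whence $v_2(e)>v_2(p-1)$. For $\lambda\nmid p$, a generator of $\rho_\lambda(I_p)$ has determinant $1$, so its eigenvalues are $\zeta^{\pm1}$ with $\zeta$ of order $e$. This generator is conjugate to its $p$-th power, so $e$ divides $p-1$ or $p+1$. Hence $v_2(p+1)\ge v_2(e)>v_2(p-1)$, and $p\equiv3\bmod4$.
\end{proof}

\paragraph{The case $c\in\{0,w\}$.} We show that (T) holds. Exchanging the characters, we may assume $\psi_1^w=1$. Lift $\psi_1$ to a Dirichlet character $\tilde\psi$ of order dividing $w$. The newform attached to $f\otimes\tilde\psi^{-1}$ has coefficients in $E(\zeta_w)$, so its abelian variety $A'$ has dimension at most $\delta$. The trivial character is a constituent of its residual representation. Hence $A'$, or a quotient of $A'$ by a finite subgroup, has a rational point of order $p$.

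Let $\ell$ be of type (G). If $\ell=p$ the inequality in (T) is trivial. Otherwise let $\beta,\beta'$ be the eigenvalues of a Frobenius element $\phi$ at $\ell$, and put $\zeta=\tilde\psi(\phi)$. Then $(\zeta-\beta)(\zeta-\beta')$ is a nonzero integer of $E(\zeta_w)$ congruent to $0$. Its conjugates have absolute value at most $(1+\sqrt\ell)^2\le3\ell$. So $p\le(3\ell)^\delta$.

\paragraph{The case $c=w/2$.} Now $(\psi_1/\psi_2)^w=1$. Proposition \ref{bounded}, with $n=w$, gives $p\le C(d)(\log3M)^{8d}$.

It remains to remove the dependence on $M$ when $E$ is totally real, so that $\eps=1$. By Lemma \ref{types} we have $p\equiv3\bmod4$, and we may assume that $[\F_\gerP:\F_p]$ is odd. The point is to work with the Legendre symbol modulo $p$ in place of $\psi_1/\psi_2$, whose conductor we do not control.

Apply Lemma \ref{cheb} to $\Q(\sqrt{-p})$ in $\lfloor\log_2\delta\rfloor+2$ consecutive dyadic intervals. Since $E(\zeta_{2w})$ has degree at most $2\delta$, we find a prime $\ell\ne p$ with
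$$
\ell\le C(d)(\log p)^8,\qquad\Bigl(\frac{\ell}{p}\Bigr)=1,\qquad\sqrt\ell\notin E(\zeta_{2w}).
$$
This prime may divide $N$. Let $\phi$ be a Frobenius element at $\ell$, and let $\zeta$ be the $w$-th root of unity lifting $\psi_1(\phi)/\psi_2(\phi)$. We have $\zeta\ne-1$. For otherwise $\psi_1(\phi)^2=-\psi_1(\phi)\psi_2(\phi)=-\ell$, whereas $-\ell$ is not a square in $\F_p$, nor in its extension $\F_\gerP$ of odd degree.

If $\ell$ is of type (M), then $\ell\equiv\zeta^{\pm1}$, so $p\le(\ell+1)^\delta$. If $\ell$ is of type (G), the trace $\tau\in\OO_E$ of $\phi$ satisfies
$$
\tau^2-\ell(2+\zeta+\zeta^{-1})\equiv0 .
$$
Here $2+\zeta+\zeta^{-1}$ is a nonzero square in $E(\zeta_{2w})$, and $\ell$ is not a square in that field. So the left side is a nonzero integer of $E(\zeta_w)$, and its conjugates have absolute value at most $8\ell$. In both cases
$$
p\le(8\ell)^\delta\le C(d)(\log p)^{8\delta},
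$$
which bounds $p$ in terms of $d$. \hfill$\Box$

\begin{rema}\rm
In even residue degree, $-\ell$ is always a square in $\F_\gerP$, and the last argument gives nothing. What we cannot exclude is that $\psi_1/\psi_2$ is the character of an imaginary quadratic field of very large discriminant, ramified at $p$, in which all small primes are inert.
\end{rema}

\section{Dihedral cases}

We prove part (d) of Theorem \ref{mt}; we may assume $p$ odd. There is a nontrivial quadratic character $\kappa$, unramified outside $pN$, such that $\rb\simeq\rb\otimes\kappa$. Thus $a_\ell\equiv0\bmod\gerP$ for every prime $\ell\nmid pN$ with $\kappa(\ell)=-1$. We look for a small such prime with $a_\ell\ne0$.

Choose $\lambda\mid2$. Let $\mathcal R$ be the $\Z_2$-algebra spanned by the image of $(\rho_\lambda,\rho_\lambda\otimes\kappa)$ in $M_2(\OO_{E,\lambda})^2$. It has rank at most $8d$. The image of $G_\Q$ in $(\mathcal R/2\mathcal R)^*$ has order at most $2^{8d}$, and it cuts out a field unramified outside $2pN$. By Lemma \ref{cheb}, each element of this image comes from a Frobenius element at some prime $\ell\nmid2pN$ with $\ell\le C(d)(\log 2pN)^8$. By Nakayama's lemma these Frobenius elements span $\mathcal R$ over $\Z_2$.

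The difference of the two traces is a $\Z_2$-linear map on $\mathcal R$. It is not zero, because $f$ is not CM. Hence one of our primes satisfies $(1-\kappa(\ell))a_\ell\ne0$. For this prime, $p$ divides the nonzero norm of $a_\ell$, so
$$
p\le(2\sqrt\ell)^d\le C(d)(\log2pN)^{4d}.
$$
Separating the cases $p\le N$ and $p>N$ gives the result. \hfill$\Box$

\end{document}
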